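# Reaching the readout capacity in singlet-triplet qubit Hamiltonian estimation using parity-coded Larmor probes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many single-shot measurements are needed to estimate the frequency of a spin qubit with imperfect readout. For symmetric readout of visibility β, resolving n binary digits takes n/C + o(n) shots, where C is the Shannon capacity of the readout. We also determine the correction, of order √n, up to a logarithmic factor. The protocol uses only free Larmor precession, with evolution times chosen so that each shot returns a parity check of distant digits. It tolerates nuclear diffusion and dephasing and has Heisenberg scaling in total evolution time. At the 97.7% visibility of energy selective tunneling readout, its asymptotic rate is 0.909 bits per shot, compared with the nominal 0.312 of adaptive Gaussian binary search. The gain exceeds a factor of 2.7 at every visibility, and no pulse shaping can increase the rate further.

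---

Feedback protects a qubit from slow noise only if the controller learns the Hamiltonian before it changes. In GaAs quantum dots, real-time estimation of the Overhauser field has extended the coherence of singlet-triplet (ST₀) and single-spin qubits [1,2]. Kim et al. [3] combined this technique with energy selective tunneling (EST) readout. They reached 97.7% visibility and an accuracy of 0.25 MHz in 70 shots, and their simulations showed that higher visibility speeds up the estimation. Each probe cycle lasted about 26 μs, of which at most 0.28 μs was precession. The number of shots is therefore the relevant cost.

Adaptive evolution times lower this cost [4-7]. The frequency binary search of Ref. [7] approximates the posterior by a Gaussian and nominally multiplies its variance by 1 − β²/e per shot, which amounts to at most 0.331 bits. Iterative phase estimation reaches one bit per shot when the readout is perfect [8-11]. However, one misread digit corrupts the later ones, and protecting n digits by majority votes takes of order n log n shots [12,13]. Svore, Hastings, and Freedman [14] showed that O(n) random settings suffice, also with noise, using exponential post-processing and without determining the constant. Recently, shaped pulses have been designed to replace the sinusoidal fringe by a nearly binary response [15]. To our knowledge, the best rate attainable with ordinary fringes has not been determined for any 0 < β < 1.

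In this Letter, we show that ordinary fringes already attain the capacity of a symmetric readout. We run many iterative estimations on separate blocks of digits and add their evolution times, so that the qubit computes the checks of an error-correcting code *before* it is read out. Sums of evolution times were used in Ref. [14] to infer several digits jointly with O(n log\* n) measurements. The new step is to keep the summed phase at an extremum of the fringe while one unknown digit per block remains. This removes the projection noise and permits any binary linear code. The results are analytical.

We consider an ST₀ qubit with the exchange turned off, precessing at the frequency f = ΔB_z. A shot with evolution time t gives r = +1 (singlet) or r = −1 (triplet) with probability

$$P(r|f,t)=\tfrac12\{1+r[\alpha+\beta\chi(t)\cos 2\pi ft]\}.\tag{1}$$

This is the likelihood of Refs. [1,3], with a dephasing envelope that satisfies 0 ≤ χ ≤ 1 and 1 − χ(t) ≤ t/T₂. The controller knows α and β, and it chooses only t.

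The frequency in cycle k is f_k = f₁ + b_k. The initial value f₁ is uniform on [f₋, f₊], with f₋ > 0 and width W = f₊ − f₋. The drift b_k is an independent Gaussian random walk with b₁ = 0 and step variance Dτ, where D is the diffusivity and τ the cycle time.

Let N\* be the least N for which some adaptive N-shot protocol returns an estimate within ε of f_{N+1}, the frequency in the following operation, with probability at least 1 − δ. The number of digits to be resolved is n = log(W/2ε), where log denotes the base-2 logarithm.

The readout is a channel from the projected spin state v ∈ {0,1} to the outcome,

$$Q_v(r)=\tfrac12\{1+r[\alpha+(-1)^v\beta]\}.\tag{2}$$

We write C for its capacity and I for its mutual information with equally likely inputs.

**Theorem.** *Fix α and β with 0 < β < 1 − |α|, a failure probability 0 < δ < 1/2, and the ratio f₊/f₋. There is a constant A = A(β,δ) such that, for ε ≥ A max{√(Dτ), 1/T₂} and n → ∞,*

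$$\frac nC-O(\sqrt n)\le N^*\le \frac nI+O\!\left(\sqrt n\,\log^{3/2}n\right).\tag{3}$$

*The protocol giving the upper bound works for every f₁ in the window and has total evolution time O(1/ε). For α = 0, one has I = C = 1 − h((1−β)/2), where h is the binary entropy, and*

$$\Omega(\sqrt n)\le N^*-\frac nC\le O\!\left(\sqrt n\,\log^{3/2}n\right).\tag{4}$$

*The lower bounds also hold if an arbitrary pulse sequence is applied to the freshly initialized qubit in each shot.*

For asymmetric readout, Eq. (3) leaves the optimal rate between I and C. The gap is negligible for EST: the fidelities 99.28% and 98.53% reported in Ref. [3] give 0.914 bits for both quantities.

First, we explain how a Larmor probe measures a parity. Define a ladder of times Λ_j = 2^j/(2f₊) and phases θ_j = f₁Λ_j, measured in cycles. Since θ_{j+1} = 2θ_j, an accurate estimate a of θ_{j+1} modulo 1 implies θ_j ≈ (a + u)/2, with one unknown digit u ∈ {0,1}.

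Suppose that we hold such estimates a₁, …, a_d for d separate rungs j₁, …, j_d, together with a rough estimate F of the frequency. For any bits c₀, c₁, …, c_d, we choose

$$t=\sum_{i=1}^d c_i\Lambda_{j_i}+\frac{\varphi}{F},\qquad \varphi=\frac12\Big(c_0-\sum_{i=1}^d c_ia_i\Big)\bmod 1 .\tag{5}$$

The extra delay, at most about one Larmor period, cancels the known part of the phase. What remains is

$$ft\approx\frac v2 \pmod 1,\qquad v=c_0\oplus c_1u_1\oplus\cdots\oplus c_du_d .\tag{6}$$

The qubit thus arrives at the readout in |S⟩ or |T₀⟩, according to a parity of our choice. A good linear code recovers all d digits in about d/I shots. Each block then moves down one rung, and its phase error is halved. The next round can therefore start without any recalibration.

The full protocol has three steps. The seeding step measures one phase in each block by conventional means (S1). The coding step obtains almost all digits through Eq. (5) (S2). The refinement step measures the finest digits last, so that diffusion has little time to change them (S3). Seeding costs O(log²n) shots per block, and each of the roughly n/d rounds has an overhead of O(log n) shots. Taking d ≈ √(n/log n) balances these costs. The lower bounds are proved in S4.

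We now compare rates for α = 0. The nominal rate of Gaussian binary search [4,7], and the largest information per shot available from the uniformly random phases of Ref. [14], are

$$R_{\rm G}=-\tfrac12\log\!\Big(1-\frac{\beta^2}{e}\Big),\qquad R_{\rm rand}=1-\int_0^1 h\Big(\frac{1+\beta\cos2\pi\theta}{2}\Big)d\theta .\tag{7}$$

| Visibility β | R_G | R_rand | This work, C |
|---|---|---|---|
| 0.5 | 0.070 | 0.093 | 0.189 |
| 0.7 | 0.143 | 0.190 | 0.390 |
| 0.9 | 0.255 | 0.336 | 0.714 |
| 0.977 | 0.312 | 0.414 | 0.909 |

**Table 1.** Asymptotic rates in bits per shot.

At every visibility, C > 2.7R_G and C > 2R_rand (S5). Moreover, every rate below C is attainable with classical processing that is polynomial in n (S2).

The theorem is asymptotic and its constants are not optimized. At the eight or so digits resolved in Ref. [3], the overhead of this construction exceeds its saving. For that regime, S6 analyzes a short protocol that combines iterative estimation with error detection. It assumes a static frequency, α = 0, no dephasing, and an adjustable reference phase as in Ref. [7].

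For β = 0.977 and the 10–160 MHz window of Ref. [3], the short protocol uses fewer than 21 shots on average. Its error exceeds 0.625 MHz with probability below 1.2%, whereas a Gaussian error of 0.25 MHz does so with probability 1.24%. Gaussian binary search nominally needs 24 shots to reach that width, and Ref. [3] used 70. The latter figure includes drift and was obtained without phase control, so the conditions differ.

In conclusion, the optimal rate of Hamiltonian estimation by free precession with symmetric readout equals the readout capacity. This turns the advantage of high visibility observed in Ref. [3] into an exact law. The rate persists down to an accuracy within a constant factor of the drift in a single cycle. The exact rate for asymmetric readout and the best protocol for few digits remain open, and any gain in measured coherence time remains to be tested experimentally.

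# Supplementary Materials

## S1. Phase readings and the seeding step

We write ‖x‖ for the distance from x to the nearest integer. Throughout, n is sufficiently large, and implied constants depend only on α, β, δ, and f₊/f₋. The two lemmas below are forms of Kitaev's procedure [8].

**Lemma 1 (phase reading).** *Take m shots at time T and m shots at time T + 1/(4F). Suppose that in all these cycles ‖f_kT − θ‖ ≤ 1/100, |f_k − F| ≤ F/100, and 1 − χ ≤ 1/100. Then the outcomes give an estimate a with ‖a − θ‖ ≤ 1/16, except with probability 4exp(−mβ²/90).*

*Proof.* Let r̄₁ and r̄₂ be the two sample means. Set X = (r̄₁ − α)/β and Y = −(r̄₂ − α)/β. By Eq. (1), their expectations differ from cos 2πθ and sin 2πθ by at most 2π(1/100 + 1/400) + 1/100 < 0.09.

By Hoeffding's inequality, each deviates from its expectation by more than 0.15 with probability at most 2exp(−mβ²/90). If neither does, then

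$$|X+iY-e^{2\pi i\theta}|\le0.24\sqrt2<\sin(\pi/8),$$

and a = arg(X + iY)/2π has the required accuracy. ∎

**Lemma 2 (halving).** *If a ∈ [0,1) and ‖a − 2θ‖ ≤ ζ ≤ 1/8, exactly one u ∈ {0,1} satisfies ‖(a+u)/2 − θ‖ ≤ ζ/2. Any estimate of θ with error at most 1/16 identifies u. Consequently, estimates of θ, 2θ, …, 2^Lθ, each with error at most 1/16, determine θ modulo 1 to within 2^{−L}/16.*

*Proof.* The two halves of a are a distance 1/2 apart, and one of them lies within ζ/2 of θ. That half is within 1/8 of the given estimate, while the other is at least 3/8 away. The last claim follows by induction, starting from 2^Lθ. ∎

We set

$$L=\lceil2\log n\rceil,\quad \eta=2^{-L}\le n^{-2},\quad d=\Big\lceil\sqrt{n/\log n}\Big\rceil,\quad s=\Big\lfloor\frac{n-2L}{d}\Big\rfloor ,$$

and take A ≥ 100. Each step will occupy a predetermined set of cycles, with N = O(n) in total.

By Kolmogorov's inequality, |b_k| ≤ nε for all k ≤ N + 1, except with probability NDτ/(nε)² = O(1/n). We fix f₁ and a drift path with this property.

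Since ds + L ≤ n − L, we have Λ_{ds+L} ≤ η/(4ε). We also have 1/f₋ = O(2^{−n}/ε). Every evolution time in the first two steps is at most Λ_{ds+L} + 1/f₋ ≤ η/ε. For all t ≤ η/ε,

$$|b_k|\,t\le\frac1n,\qquad 1-\chi(t)\le\frac1{n^2},\qquad \frac{|b_k|}{f_-}=O(n2^{-n}).\tag{S1}$$

Seeding begins with O(log n) shots at time Λ₀. Their mean outcome has expectation α + β cos(πf₁/f₊) + O(1/n). The cosine has a uniformly continuous inverse on [0,π]. Hoeffding's inequality therefore gives an estimate F₀ ∈ [f₋, f₊] with |F₀ − f₁| ≤ f₋/200, except with probability 1/n. By Eq. (S1), |f_k − F₀| ≤ F₀/100 in every cycle. All applications of Lemma 1 use F₀ as the reference.

For each i = 0, …, d, we read the phases θ_{is}, …, θ_{is+L}, with m = ⌈90β⁻² ln n⌉. Equation (S1) ensures the remaining hypotheses of Lemma 1. The probability that any reading fails is at most 4(d+1)(L+1)/n = o(1). Lemma 2 then gives each θ_{is} to within η.

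Because θ₀ = f₁/(2f₊) lies in (0,1/2], its estimate gives F ∈ [f₋, f₊] with |F − f₁| ≤ 2ηf₊. Hence

$$|f_k/F-1|=O(n^{-2}).\tag{S2}$$

The step takes O(d log²n) = O(√n log^{3/2}n) shots.

## S2. The coding step

We condition on successful seeding. There are s rounds. In round ℓ, block i ∈ {1, …, d} works on rung j_i = is − ℓ. It holds an estimate a_i ∈ [0,1) of θ_{j_i+1} with error at most η, which in the first round is the seed.

By Lemma 2, there is a unique digit u_i such that

$$\theta_{j_i}=\frac{a_i+u_i}{2}+\zeta_i\pmod1,\qquad|\zeta_i|\le\eta/2 .$$

Once u = (u₁, …, u_d) is decoded, the update a_i ← (a_i + u_i)/2 restores the hypothesis for the next round. The correct digit vectors of all rounds are thus determined by f₁ and the seeds.

*Response of a shot.* For each shot we draw c₀, …, c_d independently and uniformly, and use the time in Eq. (5). The rungs are distinct, so Σc_iΛ_{j_i} ≤ Λ_{ds}. Substitution gives f_kt = v/2 + ζ modulo 1, with v as in Eq. (6) and

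$$\zeta=\sum_ic_i\zeta_i+b_k\sum_ic_i\Lambda_{j_i}+\varphi\Big(\frac{f_k}{F}-1\Big).$$

By Eqs. (S1) and (S2), |ζ| ≤ dη/2 + 1/n + O(n⁻²) ≤ 2/n. Therefore

$$|P(r|f_k,t)-Q_v(r)|=\frac\beta2(1-\chi\cos2\pi\zeta)\le\frac{1-\chi}{2}+\pi^2\zeta^2=O(n^{-2}).\tag{S3}$$

*Decoder.* We apply the stopping rule of Ref. [16] to this random affine code. Put Q̄ = (Q₀ + Q₁)/2. Each candidate u′ ∈ {0,1}^d predicts a parity v′ for each shot. Its score is

$$S(u')=\sum\log\frac{Q_{v'}(r)}{\bar Q(r)},$$

summed over the shots of the current round. The round ends when some score reaches γ = d + log n, and a candidate with such a score is accepted. The whole step is allotted

$$M=\Big\lceil\frac{s(\gamma+1)+\sqrt n\log n}{I}\Big\rceil\le\frac nI+O\!\left(\sqrt n\log^{3/2}n\right)\tag{S4}$$

cycles, where we used sd ≤ n and s ≤ √(n log n). Unused cycles are left idle. Running out of cycles counts as failure.

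We first analyze an ideal experiment, in which each outcome is drawn exactly from Q_v and v is computed from the correct digits.

*Wrong decisions.* Because c₀ is uniform, v is uniform and independent of (c₁, …, c_d). For u′ ≠ u, the bit v ⊕ v′ is a nonzero linear form in (c₁, …, c_d). Hence v′ is uniform and independent of r, and E[Q_{v′}(r)/Q̄(r)] = 1.

It follows that 2^{S(u′)} is a nonnegative martingale starting at 1. By Ville's maximal inequality, it ever reaches 2^γ with probability at most 2^{−γ}. A union bound over candidates and rounds limits the probability of any wrong decision to s2^{d−γ} = s/n = o(1).

*Duration.* The increments of the correct score, concatenated over the rounds, are independent, identically distributed, and bounded, with mean I. If the rounds end early, we extend this sequence by independent copies. Each increment is at most 1, since Q_v ≤ 2Q̄. The correct score therefore never exceeds γ + 1 within a round.

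If the rounds are unfinished after M shots, the first M increments sum to at most s(γ+1). By Eq. (S4), this is at least √n log n below the expected sum. Chebyshev's inequality bounds the probability of this event by O(1/log²n).

*Return to the qubit.* We couple the real and ideal experiments shot by shot, with the same code bits. As long as their outcomes agree and all decisions are correct, Eq. (S3) applies. The probability that the outcomes first differ during this period is at most M·O(n⁻²) = O(1/n). The real coding step therefore succeeds with probability 1 − o(1).

We then know each of θ₀, …, θ_{ds} to within η ≤ 1/16. Lemma 2 gives a frequency estimate G with

$$|G-f_1|\le w:=\frac1{16\Lambda_{ds}}.\tag{S5}$$

*Efficient decoding.* The decoder above keeps 2^d scores. Polar codes avoid this cost [17]. For any binary-input discrete memoryless channel and any R < I, they provide linear codes of length K = 2^μ and dimension ⌊RK⌋, decodable in O(K log K) operations. For large K, their error probability averaged over messages and cosets is at most $2^{-K^{0.4}}$.

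Take √n ≤ K < 2√n and d = ⌊RK⌋, with s defined from d as before. Use the columns of the generator matrix as (c₁, …, c_d). The uniform bits c₀ add a uniformly random word to the codeword, which makes the error probability for every u equal to the average. Equation (S3) still holds. The coding step takes sK ≤ (1 + o(1))n/R shots, and the other two steps take o(n).

## S3. The refinement step

We finish with a coarse-to-fine ladder that spends more shots on the coarser rungs, as in Ref. [18]. Define

$$w_\nu=2^\nu\varepsilon,\qquad m_\nu=\lceil90\beta^{-2}\ln(32\nu^2/\delta)\rceil,\qquad H=\lceil\log(2w/\varepsilon)\rceil .$$

Since 2L ≤ n − ds < d + 2L, we have w ≥ n⁴ε/4 ≥ nε and H ≤ d + 2L + O(1). By Eq. (S5), G is within w + nε ≤ w_H of the current frequency when this step starts.

For ν = H, …, 1, let k be the first cycle of stage ν, and suppose that |G − f_k| ≤ w_ν. We apply Lemma 1 with T = 1/(4w_ν), θ = f_kT, and m = m_ν. The evolution times are below 1/ε, so 1 − χ ≤ 1/A ≤ 1/100. The phase hypothesis holds if the frequency stays within w_ν/25 of f_k during the next 2m_ν drift steps.

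Assume that it does and that the reading a succeeds. Since |GT − f_kT| ≤ 1/4, the representative of a modulo 1 nearest to GT lies within 1/16 of f_kT. We divide this representative by T to obtain the new G. Its error at the start of the next stage is at most

$$w_\nu/4+w_\nu/25<w_{\nu-1}.$$

By induction, the final error is at most w₀ = ε.

The readings fail with total probability at most Σδ/(8ν²) < δ/4. The cycles of each stage are predetermined, so the drift conditions are events of the drift path alone. By Kolmogorov's inequality, they fail with total probability at most

$$\sum_{\nu\ge1}\frac{2m_\nu D\tau}{(w_\nu/25)^2}\le\frac{1250}{A^2}\sum_{\nu\ge1}m_\nu4^{-\nu}.$$

The series converges, and we choose A(β,δ) ≥ 100 so that this bound is at most δ/4. The entire protocol then fails with probability at most δ/2 + o(1) ≤ δ.

Refinement takes O(H log H) = O(√(n log n)) shots. Its total evolution time is

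$$\sum_{\nu=1}^H m_\nu\Big(\frac{2^{-\nu}}{2\varepsilon}+\frac1{4F_0}\Big)=O(1/\varepsilon).$$

The first two steps contribute only O(n)η/ε = o(1/ε). This proves the upper bounds of the theorem.

## S4. Lower bounds

We adapt the standard converse for channels with feedback [16]. Every shot can be represented as a random projected state v_k followed by the channel Q. This holds for Eq. (1) and for any other pulse sequence followed by the same readout.

We generate the projections from independent uniform random numbers. Condition on these numbers, on the drift path, and on the controller's randomness. Then f₁ is still uniform, and v_k is a function of f₁ and the earlier outcomes.

Let Q\* be the capacity-achieving output distribution. Since C > 0, both inputs are used at capacity, so the relative entropy of Q_v with respect to Q\* equals C for both values of v [19]. Define

$$Z=\sum_{k=1}^N\log\frac{Q_{v_k}(r_k)}{Q^*(r_k)} .$$

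Given f₁, a record has probability $2^Z\prod_kQ^*(r_k)$. For each record, the values of f₁ for which the estimate succeeds have prior probability at most 2ε/W = 2^{−n}. Hence the probability of success with Z ≤ n − log n is at most 1/n. Removing the conditioning gives

$$1-\delta\le \Pr(Z>n-\log n)+1/n.\tag{S6}$$

The variable Z − NC is a sum of bounded martingale differences and has variance O(N). Chebyshev's inequality and Eq. (S6) give NC ≥ n − O(√n), which is the lower bound in Eq. (3).

For α = 0, the terms of Z are independent. They equal log(1 ± β) with probabilities (1 ± β)/2 and have variance V > 0. The central limit theorem and Eq. (S6) give

$$NC\ge n-\log n+[\Phi^{-1}(1-\delta)-o(1)]\sqrt{NV},$$

where Φ is the standard normal distribution function. Since δ < 1/2, this proves the lower bound in Eq. (4). ∎

## S5. Comparison of rates

For α = 0, the Taylor expansions are

$$2C\ln2=\sum_{k\ge1}\frac{\beta^{2k}}{k(2k-1)},\qquad 2R_{\rm G}\ln2=\sum_{k\ge1}\frac{\beta^{2k}}{ke^k}.$$

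In the series for C − 2.7R_G, only the k = 2 term is negative. Keeping three terms gives

$$2\ln2\,(C-2.7R_{\rm G})\ge\beta^2(0.0067-0.0161\beta^2+0.0218\beta^4)>0,$$

because the quadratic in β² has negative discriminant.

The series for R_rand is that for C with term k multiplied by the mean of cos^{2k}2πθ. This mean is 1/2 for k = 1 and smaller for k > 1, so C > 2R_rand. Table 1 uses the closed form R_rand ln 2 = 1 − z + ln[(1+z)/2], with z = √(1−β²).

## S6. A short protocol for the 10–160 MHz window

Here f is static, α = 0, χ = 1, and β = 0.977, so the readout error is p = 0.0115. The fringe is cos 2π(f − F)t with an adjustable reference F. Put Δ = 160 MHz/512 = 0.3125 MHz and sinc x = sin(πx)/(πx). One attempt takes 14 shots.

1. Draw y uniformly from [5 MHz, 5 MHz + Δ). For i = 0, …, 8, take one shot with F = y and t_i = 1/(2^{i+1}Δ), and add 2^iΔ to y if r = −1. This is the iterative estimation of Refs. [9,10] with a random offset.
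2. Take five shots with F = y and independent times uniform on [0, 1/(4Δ)]. Accept y if all five give r = +1. Otherwise start a new attempt.

Let x = (y − f)/Δ, with y the value at the end of part 1. Additions made after shot i change yt_i by an integer. Thus the outcome of shot i that leads to y has probability [1 + β cos(πx/2^i)]/2. The random offset makes the density of x equal to the product of these probabilities. For |x| ≤ 2, it satisfies

$$\rho(x)=\prod_{i=0}^8\frac{1+\beta\cos(\pi x/2^i)}2\ge(1-p)^9\Big[\frac{\sin\pi x}{512\sin(\pi x/512)}\Big]^2\ge(1-p)^9\,{\rm sinc}^2x .$$

The integrals of sinc²x over [−1,1] and [−2,2] exceed 0.9028 and 0.9499, respectively. In particular, Pr(|x| > 2) ≤ 0.144.

Each check passes with probability g(x) = [1 + β sinc(x/2)]/2. For |x| > 2, we have sinc(x/2) < 0.1284 and g < 0.563. An attempt therefore accepts an error larger than 2Δ = 0.625 MHz with probability at most 0.144 × 0.563⁵ < 0.0082.

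For |x| ≤ 1, we have g ≥ (1−p)(1 − π²x²/48), so g⁵ ≥ (1−p)⁵(1 − 5π²x²/48). The integral of π²x² sinc²x over [−1,1] equals 1. An attempt therefore accepts an error of at most Δ with probability at least

$$(1-p)^{14}(0.9028-5/48)>0.679 .$$

The attempts are independent. For every f in the window, the mean number of shots is below 14/0.679 < 21. The accepted estimate errs by more than 0.625 MHz with probability below 0.0082/(0.679 + 0.0082) < 1.2%.

For comparison, Gaussian binary search starts from the prior width 150 MHz/√12 = 43.3 MHz. Its nominal count for a final width of 0.25 MHz is ⌈log(43.3/0.25)/R_G⌉ = 24.

## References

[1] M. D. Shulman et al., Nat. Commun. **5**, 5156 (2014).

[2] T. Nakajima et al., Phys. Rev. X **10**, 011060 (2020).

[3] J. Kim et al., "Approaching ideal visibility in singlet-triplet qubit operations using energy selective tunneling-based Hamiltonian estimation," Phys. Rev. Lett. **129**, 040501 (2022).

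[4] C. Ferrie, C. E. Granade, and D. G. Cory, Quantum Inf. Process. **12**, 611 (2013).

[5] J. Benestad, J. A. Krzywda, E. van Nieuwenburg, and J. Danon, arXiv:2309.15014.

[6] F. Berritta et al., Phys. Rev. Applied **22**, 014033 (2024).

[7] F. Berritta et al., PRX Quantum **6**, 030335 (2025).

[8] A. Yu. Kitaev, arXiv:quant-ph/9511026.

[9] R. B. Griffiths and C.-S. Niu, Phys. Rev. Lett. **76**, 3228 (1996).

[10] A. M. Childs, J. Preskill, and J. Renes, J. Mod. Opt. **47**, 155 (2000).

[11] E. van den Berg, arXiv:1902.11168.

[12] M. Dobšíček, G. Johansson, V. Shumeiko, and G. Wendin, Phys. Rev. A **76**, 030306(R) (2007); M. Dobšíček, arXiv:0803.0909.

[13] M. A. Mahindrakar and A. Chatterjee, arXiv:2609.40128.

[14] K. M. Svore, M. B. Hastings, and M. Freedman, "Faster phase estimation," arXiv:1304.0741.

[15] I. Oren, L. I. Dyer, C. Holker, G. A. Paz-Silva, and C. H. Yang, arXiv:2608.06636.

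[16] Y. Polyanskiy, H. V. Poor, and S. Verdú, IEEE Trans. Inf. Theory **57**, 4903 (2011).

[17] E. Arıkan, IEEE Trans. Inf. Theory **55**, 3051 (2009); E. Arıkan and E. Telatar, "On the rate of channel polarization," Proc. IEEE ISIT (2009).

[18] B. L. Higgins et al., New J. Phys. **11**, 073023 (2009); S. Kimmel, G. H. Low, and T. J. Yoder, Phys. Rev. A **92**, 062315 (2015).

[19] R. G. Gallager, *Information Theory and Reliable Communication* (Wiley, 1968), Theorem 4.5.1.
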